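# Combinatorial rigidity of quasi-semimetric and oriented multicut cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev, Mandel and Plakhotnyk proved that the face lattice of the cone $\mathrm{QMET}_n$ of quasi-semimetrics has automorphism group $S_n\times\mathbb Z_2$. We improve this in three ways. We determine all combinatorial isomorphisms between the quasi-semimetric cones of arbitrary graphs. For chordal graphs, including $K_n$, we show that the ridge graph alone forces the same conclusion. Finally, we prove that the oriented multicut cone has combinatorial automorphism group $S_n\times\mathbb Z_2$, which settles the remaining half of a conjecture of Deza, Dutour and Panteleeva.

## 1. Introduction

Let $n\ge3$ and $V=\{1,\dots,n\}$. The cone $Q_n=\mathrm{QMET}_n\subset\mathbb R^{n(n-1)}$ is defined by
$$N_{ij}:=x_{ij}\ge0,\qquad T_{ikj}:=x_{ik}+x_{kj}-x_{ij}\ge0\qquad(i,j,k\text{ distinct}).$$

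An ordered partition $B_1|\cdots|B_m$ of $V$ with $m\ge2$ defines an *oriented multicut*: $x_{ij}=1$ if the block of $i$ precedes the block of $j$, and $x_{ij}=0$ otherwise. These vectors generate the cone $O_n=\mathrm{OMCUT}_n\subseteq Q_n$.

The group $S_n\times\mathbb Z_2$ acts on both cones, by relabelling and by the reversal $x_{ij}\leftrightarrow x_{ji}$. We write $\operatorname{Comb}(K)$ for the automorphism group of the face lattice of a cone $K$. The *ridge graph* of $K$ has the facets as vertices, two being adjacent when they meet in codimension 2.

### Known results

Deza, Dutour and Panteleeva [2, §1] conjectured that $S_n\times\mathbb Z_2$ is the full symmetry group of both $Q_n$ and $O_n$, and checked this for $n\le5$. They also conjectured a description of the ridge graph of $Q_n$ [2, Conjecture 1]. They proved the non-adjacencies in that description and checked the rest for $n\le7$.

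The best general result I know of is the theorem of Dokuchaev, Mandel and Plakhotnyk [1] that $\operatorname{Comb}(Q_n)=S_n\times\mathbb Z_2$. It does not treat $O_n$ or the ridge graph.

For symmetric metrics, A. Deza, Goldengorin and Pasechnik [4] determined the isometries of the metric and cut cones. They used the complement of the ridge graph, as we do in Section 4.

### New results

Graphs are finite and simple, without isolated vertices. The arc set $A(G)$ contains both orientations $a,\bar a$ of every edge of $G$. Following Deza and Dutour Sikirić [3], let $Q(G)$ be the projection to $\mathbb R^{A(G)}$ of the cone of quasi-semimetrics on the vertices of $G$. Thus $Q(K_n)=Q_n$.

A *cycle bijection* $A(G)\to A(H)$ is a bijection under which directed cycles, including those of length 2, correspond to directed cycles. It acts on vectors by relabelling coordinates. Such bijections also describe isometries of Lipschitz-free spaces [5].

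**Theorem A.** *Let $G,H$ be bridgeless graphs. Let $\varphi$ be a bijection from the facets of $Q(G)$ to those of $Q(H)$ such that*
$$F\cap F'\subseteq F''\iff\varphi F\cap\varphi F'\subseteq\varphi F''.$$
*Then $\varphi$ is induced by a unique cycle bijection. Conversely, every cycle bijection maps $Q(G)$ onto $Q(H)$. Consequently:*

1. *$Q(G)$ and $Q(H)$ are combinatorially equivalent if and only if the cycle matroids $M(G)$ and $M(H)$ are isomorphic.*
2. *If $G$ has $k$ 2-connected components, there is an exact sequence*
$$1\to\mathbb Z_2^k\to\operatorname{Comb}(Q(G))\to\operatorname{Aut}M(G)\to1.$$
3. *If $G$ is 3-connected, the face lattice of $Q(G)$ determines $G$, and $\operatorname{Comb}(Q(G))=\operatorname{Aut}(G)\times\mathbb Z_2$.*

The theorem of [1] follows by taking $G=H=K_n$. Bridges only contribute an orthant factor (see the end of Section 3).

**Theorem B.** *If $G,H$ are bridgeless and chordal, every isomorphism between the ridge graphs of $Q(G)$ and $Q(H)$ is induced by a cycle bijection. In particular, the ridge graph of $Q_n$ has automorphism group $S_n\times\mathbb Z_2$ for all $n\ge3$.*

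The proof determines these ridge graphs, establishing parts (i)–(iii) of [2, Conjecture 1]. I do not know whether chordality can be dropped.

**Theorem C.** *For all $n\ge3$, $\operatorname{Comb}(O_n)=S_n\times\mathbb Z_2$.*

A linear isometry fixing every extreme ray of a full-dimensional pointed cone is the identity. So these groups are also the Euclidean symmetry groups, and Theorem C completes the proof of the symmetry conjecture of [2].

Besides standard polyhedral theory, we use two known results.

* $O_3=Q_3$ [2].
* Whitney's theorems [7]. A cycle-preserving bijection between the edge sets of two graphs is induced by a sequence of isomorphisms, splittings and joinings at cut vertices, and twists at 2-separations. If one of the graphs is 3-connected, it is induced by an isomorphism.

## 2. Facets of $Q(G)$ and their pairwise intersections

For a set $S$ of arcs, put $x(S)=\sum_{a\in S}x_a$. A *detour* is a directed path $P$ from $u$ to $v$, with at least two arcs, such that $uv$ is an arc. Its *base* is $b(P)=uv$. Put
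$$N_a=x_a,\qquad T_P=x(P)-x_{b(P)}.$$
The inequalities $N_a\ge0$ and $T_P\ge0$ define $Q(G)$ (cf. [3]). They are clearly necessary. Conversely, a solution extends to a quasi-semimetric by taking shortest-path distances, truncated at a large constant.

Call $P$ *chordless* if the cycle formed by $P$ and its base edge has no chord. A chord splits $T_P$ as $T_{P'}+T_{P''}$, where $P',P''$ are shorter detours and $b(P')=b(P)$. Induction gives:

**(1)** Every $T_P$ is a sum of functionals of chordless detours, one of which has base $b(P)$.

Hence $Q(G)$ is defined by the family $\mathcal F(G)$ consisting of all $N_a$ and all $T_P$ with $P$ chordless. The cone is pointed, and the all-ones vector is an interior point.

**Lemma 1.** *Let $S\subseteq A(G)$ and $y\in\mathbb R_{\ge0}^S$. Suppose that:*

* *every chordless detour $P\subseteq S$ has $b(P)\in S$ and $T_P(y)\ge0$;*
* *the arcs on which $y$ vanishes contain no directed cycle.*

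*Then $y$ extends to a point of $Q(G)$ at which every member of $\mathcal F(G)$ involving a coordinate outside $S$ is positive.*

*Proof.* Choose a function $h$ from the vertices to $[0,1]$ that strictly increases along the arcs where $y=0$. Choose $\varepsilon>0$ with $2\varepsilon$ smaller than every positive entry of $y$. For $pq\notin S$, put
$$x_{pq}=K+\varepsilon(h(p)-h(q)),$$
with $K$ large.

Consider a chordless detour $P\not\subseteq S$, with base $uv$. If $P$ has at least two arcs outside $S$, or if $uv\in S$, then $T_P(x)>0$ because $K$ is large. Otherwise $P$ has exactly one arc $pq\notin S$, and
$$T_P(x)=y(P\setminus\{pq\})+\varepsilon\bigl(h(p)-h(u)+h(v)-h(q)\bigr).$$
If the first term is positive, so is the sum. If it is zero, then $h(p)\ge h(u)$ and $h(v)\ge h(q)$, and at least one of these inequalities is strict. ∎

Apply the lemma with $S=\{a\}$ and $y=0$. Apply it also with $S=P\cup\{b(P)\}$ for chordless $P$, taking $y=1$ on $P$ and $y_{b(P)}=|P|$. Here $P$ is the only detour inside $S$. In each case exactly one member of $\mathcal F(G)$ vanishes at the resulting point.

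So $\mathcal F(G)$ lists the facets without repetition, and we identify facets with these functionals. For distinct facets $F,F'$, let $\langle F,F'\rangle$ be the set of facets containing $F\cap F'$. Recall that $F,F'$ are adjacent if and only if $\langle F,F'\rangle=\{F,F'\}$.

**Lemma 2.** *Let $P$ be a chordless detour.*

(a) $\langle N_{b(P)},T_P\rangle=\{N_{b(P)},T_P\}\cup\{N_c:c\in P\}$.

(b) *If $a\ne b(P)$, then $N_a$ and $T_P$ are adjacent.*

(c) *Let $c\notin\{a,\bar a\}$. If $a,c$ in some order form a detour, then $|\langle N_a,N_c\rangle|=4$. Otherwise $N_a$ and $N_c$ are adjacent.*

For $G=K_n$, part (a) is equivalent to a lemma of [1].

*Proof.* (a) The identity
$$N_{b(P)}+T_P=\sum_{c\in P}N_c\tag{2}$$
gives one inclusion. Lemma 1 with $S=P\cup\{b(P)\}$ and $y=0$ gives the other.

(b) Let $a=ij$, and take $x\in Q(G)$ lying on the facet $T_P$ only. By (1), the arc $a$ is the unique shortest path from $i$ to $j$ for the lengths $x$. Decrease all other lengths by a small $\varepsilon>0$, keeping them positive and keeping $a$ shortest. Let $d(v)$ be the resulting distance from $i$ to $v$, and put $d=0$ on the other components of $G$.

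The vector $z_{pq}=x_{pq}+d(p)-d(q)$ has $z_a=0$ and all other coordinates positive. Also $T_R(z)=T_R(x)$ for every detour $R$. So $z$ lies on exactly the facets $N_a$ and $T_P$.

(c) In the first case use (2) and (a). In the second use Lemma 1 with $S=\{a,c\}$ and $y=0$. ∎

We also need a second notation for the facets $T_P$. For an edge $e$ with arcs $a,\bar a$, let $s_e=N_a+N_{\bar a}$. The facets $T_P$ are exactly the functionals
$$T_{C,e}=x(C)-s_e,$$
where $C$ is a directed chordless cycle of length at least 3 and $e$ is one of its edges. Let $\bar C$ be the reversed cycle. For distinct edges $e,e'$ of $C$,
$$T_{C,e}+T_{\bar C,e'}=T_{C,e'}+T_{\bar C,e}=\sum_{f\in E(C)\setminus\{e,e'\}}s_f.\tag{3}$$

## 3. Proof of Theorem A

**Lemma 3.** *For bridgeless $G,H$, a bijection $\sigma:A(G)\to A(H)$ maps $Q(G)$ onto $Q(H)$ if and only if it is a cycle bijection.*

*Proof.* A cycle bijection preserves 2-cycles, so it commutes with $a\mapsto\bar a$. The detours with base $a$ are obtained by deleting $\bar a$ from the directed cycles of length at least 3 through $\bar a$. Hence a cycle bijection preserves the defining inequalities.

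Conversely, suppose $\sigma$ maps $Q(G)$ onto $Q(H)$. It matches the facets $T_P$ of the two cones, since these are the facets with a negative coefficient. So it maps their common kernel $L(G)$ onto $L(H)$.

We claim that $L(G)$ consists of the potential differences $x_{pq}=d(p)-d(q)$. These clearly lie in $L(G)$. Let $x\in L(G)$, and let $C$ be a chordless cycle of length $m\ge3$. The numbers $x(C)$, $x(\bar C)$ and $s_e(x)$ for $e\in E(C)$ have a common value $s$. Then $ms=x(C)+x(\bar C)=2s$, so $s=0$.

Every edge lies on a chordless cycle, namely a shortest cycle through it. Thus $x_{\bar a}=-x_a$ for all $a$. By (1), $x$ now sums to zero around every directed cycle, which proves the claim.

It follows that $x(Z)=0$ for all $x\in L(G)$ exactly when the arc set $Z$ has equal in-degree and out-degree at every vertex. The minimal nonempty such sets are the directed cycles. So $\sigma$ is a cycle bijection. ∎

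Call a pair $\{F,F'\}$ of facets *rich* if $|\langle F,F'\rangle|\ge5$ and $\langle F,F'\rangle=\langle F_1,F_2\rangle$ for some pair $\{F_1,F_2\}$ disjoint from $\{F,F'\}$. The bijection $\varphi$ preserves richness in both directions.

*Each $T_{C,e}$ lies in at least two rich pairs.* By (3), the pair $\{T_{C,e},T_{\bar C,e'}\}$ is rich for every edge $e'\ne e$ of $C$.

*Each $N_a$ lies in at most one rich pair.* By Lemma 2(b,c), a partner other than $N_{\bar a}$ would be some $T_P$ with base $a$. By Lemma 2(a), we would then have $\{F_1,F_2\}=\{N_c,N_{c'}\}$ with $c,c'\in P$. But $|\langle N_c,N_{c'}\rangle|\le4$ by Lemma 2(c).

Therefore $\varphi(N_a)=N_{\sigma(a)}$ for a unique bijection $\sigma:A(G)\to A(H)$. By Lemma 2, $b(P)$ is the unique arc $a$ such that $N_a$ is not adjacent to $T_P$. The arcs of $P$ are then read off from $\langle N_a,T_P\rangle$.

Hence $\varphi(T_P)$ is the facet with base $\sigma(b(P))$ and path $\sigma(P)$. So $\sigma$ maps $Q(G)$ onto $Q(H)$ and induces $\varphi$. Lemma 3 now gives the main assertion and its converse.

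For the consequences, note that a cycle bijection induces an isomorphism $M(G)\to M(H)$. Every matroid isomorphism arises in this way, because each of Whitney's operations lifts to a cycle bijection. For a twist, reverse all arcs on the twisted side.

A cycle bijection of $G$ that fixes every edge reverses either all or none of the edges of each cycle. Any two edges of a 2-connected component lie on a common cycle. So these bijections are exactly the reversals of unions of 2-connected components. This proves statements 1 and 2. Statement 3 follows from Whitney's theorem for 3-connected graphs. ∎

**Bridges.** If $G$ has $m$ bridges and $G^\circ$ is obtained by deleting them, then $Q(G)=Q(G^\circ)\times\mathbb R_{\ge0}^{2m}$. The $2m$ extra facets are adjacent to all other facets, and by Lemma 2(a) no other facet has this property. Thus the face lattice determines $m$ and $M(G^\circ)$, and $\operatorname{Comb}(Q(G))=\operatorname{Comb}(Q(G^\circ))\times S_{2m}$.

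## 4. Proof of Theorem B

Let $G$ be bridgeless and chordal. Every edge lies in a triangle, and the facets are the $N_{ij}$ and the $T_{ikj}$ for triangles $\{i,j,k\}$. Let $\Gamma$ be the complement of the ridge graph.

**Proposition 4.** *The edges of $\Gamma$ are exactly the following pairs:*

1. *$N_{ij},N_{ji}$;*
2. *$N_{ij},N_{jk}$, where $\{i,j,k\}$ is a triangle;*
3. *$N_{ij},T_{ikj}$;*
4. *$T_P,T_R$, where the base of one path is an arc of the other and $V(P)\cup V(R)$ is a clique.*

*Proof.* Pairs containing some $N_a$ are settled by Lemma 2 and the identity $N_{ij}+N_{ji}=T_{ijk}+T_{jik}$.

Suppose neither of $P,R$ contains the base of the other. Give the arcs of $P\cup R$ length 2, their bases length 4, and all other arcs length 3. This point lies in $Q(G)$. A triangle inequality is tight exactly when its path lies in $P\cup R$ and its base is $b(P)$ or $b(R)$. Distinct two-arc paths with the same base share no arc, so that path is $P$ or $R$. Hence $T_P,T_R$ are adjacent in the ridge graph.

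Otherwise, up to reversal and exchange, the pair is $T_{ikj},T_{ilk}$. There are three cases.

* If $l=j$, the sum of the two functionals is $N_{jk}+N_{kj}$.
* If $l$ is a neighbour of $j$, the sum is $T_{ilj}+T_{lkj}$.
* In the remaining case, apply Lemma 1 with $S=\{il,lk,kj,ik,ij\}$ and $y=(1,1,1,2,3)$.

In the first two cases a third facet contains the intersection. In the last case we obtain a point lying on the two given facets only. ∎

For $K_n$, this is the description conjectured in [2, Conjecture 1(i),(ii)]. In that case $\Gamma$ has $n(n-1)^2$ vertices, of degrees $3n-5$ and $4n-9$. The number of vertices exceeds twice the maximum degree, so the ridge graph has diameter 2. This is part (iii).

In the rest of this section, "neighbour" refers to $\Gamma$. The *link* of a vertex is the subgraph induced on its neighbours. Proposition 4 gives the links.

* The link of $N_{ij}$ has the isolated vertex $N_{ji}$. For each triangle $\{i,j,k\}$, it also has an isolated vertex $T_{ikj}$ and an isolated edge $\{N_{jk},N_{ki}\}$.
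* The link of $T_{ikj}$ has the three isolated vertices $N_{ij},T_{ijk},T_{kij}$. For each 4-clique $\{i,j,k,l\}$, it also has the isolated edges $\{T_{ilk},T_{ijl}\}$ and $\{T_{klj},T_{lij}\}$.

Consider the following property of a vertex $v$.

> $(*)$ The link of $v$ has an edge, and it has an isolated vertex $u$ such that each non-isolated vertex of the link shares with $u$ a neighbour other than $v$.

Every $N_{ij}$ satisfies $(*)$ with $u=N_{ji}$. Indeed, $u$ shares the neighbour $N_{kj}$ with $N_{jk}$, and the neighbour $N_{ik}$ with $N_{ki}$.

No $v=T_{ikj}$ satisfies $(*)$. If its link has an edge, fix a 4-clique $\{i,j,k,l\}$. The following table contains all possible neighbours of three vertices of the link.

| Vertex | Neighbours of type $N$ | Neighbours of type $T$ |
|---|---|---|
| $T_{ilk}$ | $N_{ik}$ | base $il$ or $lk$, or path containing $ik$ |
| $N_{ij}$ | $N_{ji},\ N_{jm},\ N_{mi}$ | base $ij$ |
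| $T_{kij}$ | $N_{kj}$ | base $ki$ or $ij$, or path containing $kj$ |

Each arc of a two-arc detour has the same tail or the same head as the base. Comparing the first row with each of the others therefore shows that $v$ is the only common neighbour in both cases. This excludes $u=N_{ij}$ and $u=T_{kij}$. Reversing all arcs and exchanging the letters $i,j$ excludes $u=T_{ijk}$, using $T_{klj}$.

So $(*)$ characterizes the facets $N_a$, and an isomorphism of ridge graphs defines a bijection $\sigma$ of arcs. The base of $T_{ikj}$ is given by its unique neighbour of type $N$. The arcs $ik,kj$ of its path are the bases of the other two isolated vertices of its link. Thus $\sigma$ maps $Q(G)$ onto $Q(H)$ and induces the given isomorphism. Lemma 3 completes the proof. ∎

## 5. Proof of Theorem C

No general list of the facets of $O_n$ is known; $O_6$ already has more than $2\cdot10^8$ [2]. We use quadrilateral faces to show that every combinatorial automorphism is linear and preserves $Q_n$. Singling out the nonnegativity and triangle facets parallels Fiorini's treatment of the linear ordering polytope [6].

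Let $W$ be the set of ordered partitions of $V$ with at least two blocks. We identify $w\in W$ with its 0/1 vector and with the set of arcs on which that vector is 1. Splitting a block $\{p,q\}$ into $p|q$ adds the unit vector $e_{pq}$, so $O_n$ is full-dimensional.

Put $\mathcal F=\mathcal F(K_n)$. Every $g\in\mathcal F$ takes only the values 0 and 1 on $W$. On $W$ we also have $N_{ij}+N_{ji}\le1$ and $T_{ikj}+T_{kij}=N_{ik}+N_{ki}\le1$. In each sum the two terms differ by a relabelling. Therefore:

**(4)** Each $g\in\mathcal F$ equals 1 on at most half of $W$.

**Lemma 5.** *Let $\lambda$ be a linear order on a 3-set $U\subseteq V$. If a linear functional $f$ vanishes on all $w\in W$ that restrict to $\lambda$, then $f$ involves only arcs inside $U$. Moreover, every $g\in\mathcal F$ defines a facet of $O_n$.*

*Proof.* If $\{p,q\}\not\subseteq U$, choose $w$ restricting to $\lambda$ and having $\{p,q\}$ as a block. Splitting this block preserves the restriction, so $f(e_{pq})=0$.

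Each $g\in\mathcal F$ is supported on a 3-set $U$ and vanishes on some linear order of $U$. Suppose $f$ vanishes on all zeros of $g$ in $W$. Then $f$ is supported on $U$ and vanishes on the facet $g=0$ of $O_3=Q_3$. So $f$ is a multiple of $g$. ∎

### 5.1 Quadrilateral faces

We repeatedly use the fact that a face of a face is a face.

Fix $w=B_1|\cdots|B_m\in W$ and choose $r_t\in B_t$. The equations $x_{ij}=0$ for $ij\notin w$ define a face. Its generators are the members of $W$ obtained from $w$ by deleting bars. All of them have $x_{r_1r_m}=1$. So $x_{r_1r_m}\ge x_{r_tr_{t+1}}$ is valid on this face, with equality exactly when the $t$-th bar is kept. Hence:

**(5)** The partitions obtained from $w$ by deleting bars, while keeping a prescribed nonempty set of bars, are exactly the generators lying in some face.

In particular, every $w\in W$ spans an extreme ray. We may therefore view a given $\varphi\in\operatorname{Comb}(O_n)$ as a permutation of $W$.

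**Lemma 6.** *Suppose $w_1,\dots,w_4\in W$ satisfy $\alpha_1w_1+\alpha_2w_2=\alpha_3w_3+\alpha_4w_4$ with all $\alpha_t>0$. Then $w_1+w_2=w_3+w_4$.*

*Proof.* An arc that occurs on one side occurs on the other. So it suffices to exclude an arc lying in exactly three of the $w_t$, say in $w_1,w_2,w_3$.

Such an arc gives $\alpha_3=\alpha_1+\alpha_2$. Then every arc of $w_3$ lies in both $w_1$ and $w_2$, and not in $w_4$.

An arc of $w_4$ lies in $w_1$ or $w_2$, so its reverse cannot lie in $w_3$ either. Thus every arc of $w_4$ lies inside a block of $w_3$. This is impossible, since $w_3$ has at least two blocks and the graph underlying $w_4$ is connected on $V$. ∎

For disjoint nonempty $A,B\subset V$, a *context* is a pair $(u,v)$ of possibly empty sequences of blocks that together partition $V\setminus(A\cup B)$.

**Lemma 7.** *If $A\cup B\ne V$, the vector*
$$\varphi(u|A|B|v)-\varphi(u|A\cup B|v)$$
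*does not depend on the context $(u,v)$.*

*Proof.* Two distinct contexts give four partitions satisfying
$$(u|A|B|v)+(u'|A\cup B|v')=(u'|A|B|v')+(u|A\cup B|v).$$
Suppose these four are exactly the generators of a face. That face is a cone over a quadrilateral, whose diagonals are the two sides of the equation. Its image under $\varphi$ is again such a cone, with corresponding diagonals. The diagonals cross, so the four images satisfy a relation with positive coefficients. Lemma 6 gives the required equality for these two contexts.

Any two contexts are connected by the following three moves and their inverses. It remains to check that each move gives a face.

*Move 1: merge two consecutive blocks of $u$, or two consecutive blocks of $v$.* This is (5), keeping all bars but two.

For the other moves, first impose $x_{ij}=0$ whenever $i,j$ lie in the same one of the sets $Z,A,B,C$ below. We can then treat these sets as points $z,a,b,c$. We write $p\preceq q$ for the face condition $x_{qp}=0$.

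*Move 2: replace $(\varnothing,C)$ by $(C,\varnothing)$.* Impose $a\preceq b$. The inequalities $x_{ac}\ge x_{bc}$ and $x_{cb}\ge x_{ca}$ are now valid. Equality in both leaves exactly
$$ab|c,\qquad a|b|c,\qquad c|ab,\qquad c|a|b.$$

*Move 3: replace $(Z,C)$ by $(Z\cup C,\varnothing)$, where $Z,C\neq\varnothing$.* Impose $z\preceq a\preceq b$ and $z\preceq c$. The inequalities $x_{zb}\ge x_{za}$ and $x_{zc}\ge x_{bc}$ are now valid. Equality in both leaves exactly
$$z|ab|c,\qquad z|a|b|c,\qquad zc|ab,\qquad zc|a|b,\qquad zab|c.$$
The functional $x_{ac}+x_{ca}-x_{za}$ is 0 on the first four and 1 on the last. So the first four generate a face. ∎

### 5.2 The facets in $\mathcal F$ are permuted

**Lemma 8.** *For every $g\in\mathcal F$ there is $g'\in\mathcal F$ such that $g(\varphi(w))=g'(w)$ for all $w\in W$.*

*Proof.* Put $\gamma=g\circ\varphi:W\to\{0,1\}$. By Lemma 5, the zeros of $\gamma$ are the generators of a facet of $O_n$. Let $f=\sum f_{ij}x_{ij}\ge0$ define that facet. It suffices to show that $f$ is a positive multiple of some $g'\in\mathcal F$, because $\gamma$ and $g'$ are then 0/1 functions with the same zeros.

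For disjoint nonempty $A,B$, define
$$c(A,B)=\gamma(u|A|B|v)-\gamma(u|B|A|v)\in\{0,\pm1\}.$$
This is independent of the context. If $A\cup B\ne V$ this follows from Lemma 7, and otherwise there is only one context. Clearly $c(B,A)=-c(A,B)$.

If $A$ is partitioned into nonempty sets $A_1,A_2$, then Lemma 7 applied to $A_1,A_2$ gives
$$c(A,B)=\gamma(u|A_1|A_2|B|v)-\gamma(u|B|A_1|A_2|v)=c(A_2,B)+c(A_1,B).$$
Thus $c(A,B)=\sum_{i\in A,\,j\in B}c(i,j)$. Let $D=\{ij:c(i,j)=1\}$. Exchanging two consecutive blocks changes $\gamma(w)$ and $|D\cap w|$ by the same amount. Hence:

**(6)** The quantity $\gamma(w)-|D\cap w|$ is unchanged when the blocks of $w$ are permuted.

*Step 1: $D$ is nonempty.* Suppose $D=\varnothing$. By (6), the facet is invariant under reversal. Reversal is an involution, so it fixes $f$; that is, $f_{ij}=f_{ji}$.

For $\varnothing\ne B\subsetneq V$, put $r(B)=f(B|V\setminus B)\ge0$, and let $s=\sum_{i<j}f_{ij}$. Then
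$$f(w)=\tfrac12\sum_{B\text{ a block of }w}r(B),\qquad \sum_{\varnothing\ne B\subsetneq V}r(B)=2^{n-1}s,\qquad\sum_{j\in V} r(\{j\})=2s.$$
Since $f\neq0$, some $r(B)$ is positive. So $s>0$, and $r(\{j\})>0$ for some $j$. Consequently $\gamma(w)=1$ whenever $\{j\}$ is a block of $w$.

Given an ordered partition of $V\setminus\{j\}$ with $m\ge1$ blocks, there are $m+1$ ways to insert $j$ as a new block and $m$ ways to add it to an existing block. So $\{j\}$ is a block of more than half of the members of $W$. This contradicts (4), since $\varphi$ permutes $W$.

*Step 2: $D$ lies inside a 3-set.* If $ij,ik\in D$ with $j\ne k$, then $c(\{i\},\{j,k\})=2$, which is impossible. So every vertex has out-degree at most 1 in $D$. Likewise, every in-degree is at most 1.

Suppose $ij,kl\in D$ have four distinct endpoints. Then (6) shows that $\gamma$ differs by 2 on $i|j|k|l|v$ and $j|i|l|k|v$, which is also impossible.

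The graph underlying $D$ therefore has pairwise intersecting edges and maximum degree at most 2. So it lies inside a 3-set $U$.

*Step 3: $f$ is supported on $U$.* Choose $ij\in D$ and write $U=\{i,j,k\}$. Let $w\in W$ restrict to $j|i|k$. Exchanging the blocks of $i$ and $j$ increases $|D\cap w|$ by 1. By (6) it also increases $\gamma$ by 1, so $\gamma(w)=0$. Lemma 5 now shows that $f$ is supported on $U$.

Thus $f$ is nonnegative on the cone $O_3=Q_3$ on $U$. By Farkas' lemma, $f$ is a nonnegative combination of members of $\mathcal F$. These are all valid on $O_n$, and $f$ defines a facet. So $f$ is a positive multiple of one of them. ∎

### 5.3 Conclusion

The map $g\mapsto g'$ of Lemma 8 is injective, because $\varphi(W)=W$ spans the space. So it permutes $\mathcal F$. Define a linear map $\Phi$ by
$$(\Phi x)_{ij}=(N_{ij})'(x).$$
Then $\Phi w=\varphi(w)$ for all $w\in W$. Since $W$ spans, $\Phi$ is invertible and $g\circ\Phi=g'$ for every $g\in\mathcal F$. Hence $\Phi(Q_n)=Q_n$.

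By Theorem A for $K_n$, some $\sigma\in S_n\times\mathbb Z_2$ permutes the facets of $Q_n$ in the same way as $\Phi$. For each $g\in\mathcal F$, the functionals $g\circ\sigma$ and $g\circ\Phi$ belong to $\mathcal F$ and define the same facet, so they are equal. Taking $g=N_{ij}$ gives $\Phi=\sigma$.

Thus $\varphi$ is induced by $\sigma$. The group $S_n\times\mathbb Z_2$ acts faithfully on the spanning set $W$, and Theorem C follows. ∎
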